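\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\NX}{{N^1X}}
\newcommand{\CX}{C_X}
\newcommand{\CXs}{C_X^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\newcommand{\imp}{\ensuremath{\Rightarrow}}
\newcommand{\eqv}{\ensuremath{\Leftrightarrow}}

\begin{document}

\title{Quasicontinuity and outer capacities based on\\
Banach function lattices: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn and Mal\'y studied how quasicontinuity of Newtonian
functions is related to outer regularity of the Sobolev capacity, when both
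are based on a quasi-Banach function lattice. They also showed that the
Vitali--Carath\'eodory property makes the capacity outer on proper spaces.
We give simpler proofs of these results. The outer capacity property comes
from a single infimum over curves, and all counterexamples come from one
weighted supremum norm on a countable compact set. We also show that weak
quasicontinuity implies quasicontinuity as soon as the capacity is outer for
sets of zero capacity. This answers two of their questions and removes the
localization argument from their proof.}

\section{Introduction}

Throughout, $\P=(\P,d,\mu)$ denotes a metric space with a complete Borel
measure that is positive and finite on balls, and $X$ is a quasi-Banach
function lattice on $\P$. Associated with $X$ are the Newtonian space $\NX$
and the Sobolev capacity $\CX$, see Section~\ref{sect-prelim}.

For $X=L^p$ with $1\le p<\infty$, Newtonian functions are quasicontinuous
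and the capacity is outer under mild assumptions on $\P$. This is due to
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} for complete doubling spaces with
a Poincar\'e inequality, and to Eriksson-Bique--Poggi-Corradini~\cite{EBPC}
for locally complete spaces. General lattices were first treated by
Mal\'y~\cite{M1}, \cite{M2}. Bj\"orn--Bj\"orn--Mal\'y~\cite{BBM} found that
both properties can then fail, and described the general situation in their
Theorem~1.2. The following result contains that theorem, with the same labels.

\begin{thm}\label{thm-main}
Let \textup{(A)--(G)} denote the following properties of $X$ and $\P$.
\begin{enumerate}\itemsep0pt
\item[\textup{(A)}] All functions in $\NX$ are quasicontinuous.
\item[\textup{(B)}] The capacity $\CX$ is outer.
\item[\textup{(C)}] The capacity $\CX$ is quasiouter.
\item[\textup{(D)}] All weakly quasicontinuous functions
  $\P\to[-\infty,\infty]$ are quasicontinuous.
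\item[\textup{(E)}] The capacity $\CX$ is outer for sets of zero capacity.
\item[\textup{(F)}] Each function in $\NX$ agrees q.e.\ with a
  quasicontinuous function.
\item[\textup{(G)}] All functions in $\NX$ are weakly quasicontinuous.
\end{enumerate}
Then
\begin{gather}
\mathrm{(A)}\imp\mathrm{(B)}\imp\mathrm{(C)}\imp\mathrm{(D)}\eqv\mathrm{(E)},
\qquad \mathrm{(A)}\imp\mathrm{(F)}\imp\mathrm{(G)}, \label{eq-chain}\\
\mathrm{(A)}\eqv\bigl(\mathrm{(D)}\text{ and }\mathrm{(G)}\bigr)
\eqv\bigl(\mathrm{(E)}\text{ and }\mathrm{(F)}\bigr)
\eqv\bigl(\mathrm{(E)}\text{ and }\mathrm{(G)}\bigr). \label{eq-and}
\end{gather}
Each of the implications \textup{(B)\imp(A)}, \textup{(C)\imp(B)},
\textup{(D)\imp(C)}, \textup{(B)\imp(G)}, \textup{(G)\imp(F)} and
\textup{(F)\imp(E)} is false in general, and the seven properties can fail
simultaneously.
\end{thm}

The implications (E)\imp(D) and ((E) and (G))\imp(A) were left open in
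\cite[Remark~1.3]{BBM} and seem to be new.

The result in \cite{BBM} with the most involved proof is Theorem~1.5, which
gives sufficient conditions for (B) and (D). It reads as follows.

\begin{thm}\label{thm-VC}
Let $X$ have the Vitali--Carath\'eodory property. Then
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] \textup{(B)} holds if $\P$ is proper\textup{;}
\item[\textup{(b)}] \textup{(D)} holds if $\P$ is locally compact.
\end{enumerate}
\end{thm}

Under the assumptions in (b), property (E) goes back to
Mal\'y~\cite[Proposition~3.5]{M2}. For $X=L^\infty$,
Bj\"orn--Bj\"orn~\cite{BB} recently removed the compactness assumptions by
observing that $\P$ must then be countable. For general $X$ we know of no
proof of Theorem~\ref{thm-VC} other than the one in \cite{BBM}.

Our proofs are simpler than those in \cite{BBM} in three respects.

First, the proof of Theorem~\ref{thm-VC}(a) in \cite{BBM} slices a majorant
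of a test function into $N$ levels. It builds a distance-type function for
each level, using three lemmas from \cite{BBS} and an exhaustion argument,
and then estimates the minimum of these $N$ functions. We use just one
function,
\begin{equation}\label{eq-w}
   w(x)=\inf_{\ga(0)=x}\biggl(v(\ga(l_\ga))+\int_\ga\rho\,ds\biggr),
\end{equation}
where $v$ and $\rho$ are lower semicontinuous majorants of the test function
$u$ and of its upper gradient. Since $u\le w\le v$ and $\rho$ is an upper
gradient of $w$, there is no norm left to estimate. Infima of this type, over
curves or discrete chains, are a known tool for Lipschitz approximation, see
Cheeger~\cite{Ch}, Eriksson-Bique~\cite{EB} and
Eriksson-Bique--Murugan~\cite{EBM}. The compactness argument that we apply to
$w$ is modelled on \cite[Lemma~3.3]{BBS}.

Second, (E)\imp(D) reduces Theorem~\ref{thm-VC}(b) to sets of zero capacity,
which can simply be cut into pieces. The cut-off functions, the product rule
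and the capacities of subspaces used in \cite{BBM} are thus not needed. Nor do
we need weak upper gradients or the existence of minimal ones, on which the
proof of (A)\imp(B) in \cite{BBM} depends.

Third, the negative statements in Theorem~\ref{thm-main} were obtained in
\cite{BBM} on five different metric spaces, and some of them required
estimates along curves. Here they are all read off from the formula
$\CX(E)=\sup_E b$, for a weight $b$ on one countable compact set.

The paper is arranged as follows. Section~\ref{sect-prelim} gives the
definitions and the basic facts about the capacity that we quote. No result
from \cite{BBM} is assumed. Theorems~\ref{thm-main} and~\ref{thm-VC} are proved
in Sections~\ref{sect-main} and~\ref{sect-VC}, with the counterexamples
deferred to Section~\ref{sect-ex}. In Section~\ref{sect-Loo} we also recover
the results for $L^\infty$ in \cite[Theorems~1.1 and~1.4]{BBM}.

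\section{Function lattices and Newtonian spaces}\label{sect-prelim}

The assumption on $\mu$ makes $\P$ separable. A metric space is
\emph{proper} if its closed bounded subsets are compact.

Functions are defined everywhere and may take the values $\pm\infty$, but
continuous functions are real-valued. The lattice $X$ consists of the
measurable $u$ with $\|u\|_X<\infty$. Here $\|\cdot\|_X$ is absolutely
homogeneous, is monotone in $|u|$, vanishes exactly when $u=0$ a.e., and
satisfies $\|u+v\|_X\le c(\|u\|_X+\|v\|_X)$ for a fixed $c\ge1$. As in
\cite{BBM}, $X$ is complete and the quasinorm is continuous:
\begin{equation}\label{eq-cont}
   \|u_k-u\|_X\to0 \quad\Longrightarrow\quad \|u_k\|_X\to\|u\|_X.
\end{equation}
The \emph{Vitali--Carath\'eodory property} means that, for measurable $u$,
$\|u\|_X$ is the infimum of $\|v\|_X$ over all lower semicontinuous
$v\ge|u|$.

Curves $\ga:[0,l_\ga]\to\P$ are rectifiable and, unless otherwise stated,
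parametrized by arc length. Integrals over constant curves are $0$. A Borel
function $g\ge0$ is an \emph{upper gradient} of $u$ if
\[
   |u(\ga(0))-u(\ga(l_\ga))|\le\int_\ga g\,ds
\]
for all nonconstant curves $\ga$, where the left-hand side is read as
$\infty$ if one of its terms is infinite. The space $\NX$ consists of the
measurable $u$ for which
\[
   \|u\|_\NX:=\|u\|_X+\inf\{\|g\|_X: g\text{ is an upper gradient of }u\}
\]
is finite. For $E\subset\P$ let
\[
   \CX(E)=\inf\{\|u\|_\NX:\chi_E\le u\le1\},\qquad
   \CXs(E)=\inf\{\CX(G):G\supset E\text{ is open}\}.
\]
By truncation, $\CX(E)$ is unchanged if we only require that $u\ge1$ on $E$.
The capacity is \emph{outer} if $\CXs=\CX$, and \emph{quasiouter} if
$\CXs\le\kappa\CX$ for some constant $\kappa$. It is \emph{outer for sets of
zero capacity} if $\CX(Z)=0$ implies $\CXs(Z)=0$. We write q.e.\ for
``outside a set of zero capacity''.

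A function $u$ is \emph{weakly quasicontinuous} if there are sets $A$ of
arbitrarily small capacity such that $u|_{\P\setm A}$ is continuous. It is
\emph{quasicontinuous} if these sets can be taken open.

We quote three basic facts from Mal\'y~\cite[Theorem~3.4, Proposition~6.15
and Corollary~6.14]{M1}. The third is used only in Section~\ref{sect-Loo}.
\begin{enumerate}\itemsep0pt
\item[(N1)] $\CX\bigl(\bigcup_{j=1}^\infty E_j\bigr)\le
   \sum_{j=1}^\infty c^j\CX(E_j)$ for arbitrary sets $E_j\subset\P$.
\item[(N2)] If $u=0$ q.e., then $\|u\|_\NX=0$.
\item[(N3)] If $u\in\NX$ and $u=0$ a.e., then $u=0$ q.e.
\end{enumerate}

\section{The proof of Theorem~\ref{thm-main}}\label{sect-main}

The first lemma gives both (A)\imp(B) and (D)\imp(E). It is the standard
argument, cf.\ \cite{BBS} and \cite[Section~3]{BBM}, except that we keep one
upper gradient fixed. This is what makes minimal weak upper gradients
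unnecessary.

\begin{lem}\label{lem-qc}
If $u\in\NX$ is quasicontinuous and $\chi_E\le u\le1$, then
$\CXs(E)\le\|u\|_\NX$.
\end{lem}

\begin{proof}
Fix $0<t<1$ and an upper gradient $g\in X$ of $u$. Take open sets $V_k$ with
$u|_{\P\setm V_k}$ continuous, and functions $\chi_{V_k}\le v_k\le1$ with
upper gradients $g_k$, such that $\|v_k\|_X+\|g_k\|_X\to0$. The set
$\{u>t\}\cup V_k$ is open and contains $E$, and $u+v_k\ge t$ on it. Hence, by
\eqref{eq-cont},
\[
   t\,\CXs(E)\le\|u+v_k\|_X+\|g+g_k\|_X\to\|u\|_X+\|g\|_X.
\]
Now let $t\to1$ and take the infimum over $g$.
\end{proof}

The second lemma says that the exceptional set can always be chosen open, up
to a set of zero capacity. Its last step is the classical extension by
continuity, as in Bourbaki~\cite[Chapter~I, \S8.5]{Bou}.

\begin{lem}\label{lem-int}
Let $u$ be weakly quasicontinuous and $\eps>0$. Then there are an open set
$G$ with $\CX(G)<\eps$ and a set $Z$ with $\CX(Z)=0$ such that
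$u|_{\P\setm(G\cup Z)}$ is continuous.
\end{lem}

\begin{proof}
Choose $A_j$ with $\CX(A_j)<(2c)^{-j}\eps$ and $u|_{\P\setm A_j}$ continuous.
Let
\[
   Z=\bigcap_{j=1}^\infty A_j,\qquad D=\P\setm\bigcup_{j=1}^\infty A_j,
   \qquad G=\P\setm\overline D.
\]
Then $\CX(Z)=0$, and $\CX(G)<\eps$ by (N1). If $x\notin Z$, then $D\cup\{x\}$
is disjoint from some $A_j$, so $u|_{D\cup\{x\}}$ is continuous.

Let $x_k\to x$ within $\overline D\setm Z=\P\setm(G\cup Z)$. Continuity on
$D\cup\{x_k\}$ provides $y_k\in D$ with $d(x_k,y_k)+|u(x_k)-u(y_k)|<1/k$. Then
$y_k\to x$, and continuity on $D\cup\{x\}$ gives $u(y_k)\to u(x)$. Thus
$u(x_k)\to u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(A)\imp(B) Take the infimum over $u$ in Lemma~\ref{lem-qc}.

(D)\imp(E) If $\CX(Z)=0$, then $\chi_Z$ is weakly quasicontinuous, and hence
quasicontinuous. By Lemma~\ref{lem-qc} and (N2),
$\CXs(Z)\le\|\chi_Z\|_\NX=0$.

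(E)\imp(D) Enclose the set $Z$ from Lemma~\ref{lem-int} in an open set of
small capacity and use (N1).

(F)\imp(G) Add $\{u\ne v\}$ to the exceptional sets of the quasicontinuous
representative $v$ of $u$, and use (N1).

The implications (B)\imp(C)\imp(E) and (A)\imp(F) are immediate, so
\eqref{eq-chain} holds. By \eqref{eq-chain}, each of the three conjunctions in
\eqref{eq-and} follows from (A) and implies ((D) and (G)), which plainly
implies (A). The negative statements are proved in Section~\ref{sect-ex}.
\end{proof}

\section{The proof of Theorem~\ref{thm-VC}}\label{sect-VC}

Both parts follow from the next result, which passes the
Vitali--Carath\'eodory property from $X$ to $\NX$.

\begin{prop}\label{prop-lsc}
Let $X$ have the Vitali--Carath\'eodory property, and let $\Om\subset\P$ be an
open set whose closure is proper. If $0\le u\le\chi_\Om$ and $\|u\|_\NX<a$,
then there is a lower semicontinuous $w\ge u$ with $\|w\|_\NX<a$.
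\end{prop}

\begin{proof}
There are a lower semicontinuous $v\ge u$ and a lower semicontinuous upper
gradient $g$ of $u$ with $\|v\|_X+\|g\|_X<a$. Passing to
$\min\{v,\chi_\Om\}$, we may assume that $v\le\chi_\Om$. By \eqref{eq-cont},
there is $\eps>0$ such that $\rho:=g+\eps v$ satisfies
$\|v\|_X+\|\rho\|_X<a$. As in \eqref{eq-w}, put
\[
   J(\ga)=v(\ga(l_\ga))+\int_\ga\rho\,ds
   \qquad\text{and}\qquad w(x)=\inf_{\ga(0)=x}J(\ga).
\]
Constant curves show that $w\le v$, the upper gradient inequality for $u$
shows that $w\ge u$, and concatenation of curves shows that $\rho$ is an upper
gradient of $w$. It therefore suffices to prove that $w$ is lower
semicontinuous, since then $w$ is measurable and
$\|w\|_\NX\le\|v\|_X+\|\rho\|_X<a$.

Let $x_j\to x$ and $w(x_j)<t$. We must show that $w(x)\le t$. As $w=0$ outside
$\Om$, we may assume that $x,x_j\in\Om$. Fix $\de>0$ and choose curves $\ga_j$
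starting at $x_j$ with $J(\ga_j)<t$. If $\ga_j$ meets the closed set
$\{v\le\de\}$, stop it the first time it does so. Now $\int_{\ga_j}\rho\,ds<t$
and $J(\ga_j)<t+\de$. Before its end point, $\ga_j$ stays in
$\{v>\de\}\subset\Om$, where $\rho\ge\eps\de$. Its length $l_j$ is thus at most
$T:=t/(\eps\de)$.

Extended by constants to $[0,T]$, the $\ga_j$ are $1$-Lipschitz maps into a
fixed compact subset of $\overline\Om$. By the Arzel\`a--Ascoli theorem, along
a subsequence, $l_j\to l$ and $\ga_j\to\ga$ uniformly, where $\ga$ is
$1$-Lipschitz and $\ga(0)=x$. Since $\ga|_{[0,l]}$ has speed at most $1$,
Fatou's lemma and the lower semicontinuity of $v$ and $\rho$ give
\[
   w(x)\le v(\ga(l))+\int_0^l\rho(\ga(s))\,ds
   \le\liminf_{j\to\infty}J(\ga_j)\le t+\de.
\]
Finally, let $\de\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-VC}]
Let $u$, $\Om$, $a$ and $w$ be as in Proposition~\ref{prop-lsc}, and suppose
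that $u\ge\chi_E$. For $0<t<1$, the set $\{w>t\}$ is open, contains $E$ and has
capacity at most $a/t$. Letting $t\to1$ and $a\to\|u\|_\NX$ yields
\begin{equation}\label{eq-key}
   \CXs(E)\le\|u\|_\NX\qquad\text{whenever }u\in\NX\text{ and }
   \chi_E\le u\le\chi_\Om.
\end{equation}

(a) Take $\Om=\P$ in \eqref{eq-key}.

(b) Cover $\P$ by countably many open sets $\Om_j$ with compact closures. If
$\CX(Z)=0$, then \eqref{eq-key} with $u=\chi_{Z\cap\Om_j}$, together with (N2),
gives $\CXs(Z\cap\Om_j)=0$. Hence $\CXs(Z)=0$ by (N1). So (E) holds, and (D)
follows from \eqref{eq-chain}.
\end{proof}

\section{The counterexamples}\label{sect-ex}

Convergent sequences with atomic measures appear in \cite[Example~6.4]{BBM} and
\cite[Example~3.3]{BB}, and weights in \cite[Section~7]{BBM}. Combining the two
devices gives all the examples at once. Let
\[
   \P=\{0,1,\tfrac12,\tfrac13,\dots\}^2=\{z_1,z_2,\dots\}\subset\R^2.
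\]
This set is compact, and its isolated points form the dense subset
$I=\{(1/m,1/n):m,n\ge1\}$. Given $b:\P\to[0,\infty)$ with $b\ge1$ on $I$, put
\[
   \mu=\sum_{k=1}^\infty2^{-k}\min\{b(z_k),1\}\,\de_{z_k}
   \qquad\text{and}\qquad \|u\|_X=\sup_{b(z)>0}b(z)|u(z)|,
\]
where $\de_z$ is the Dirac measure at $z$. Then $\mu$ is positive and finite on
balls, and $X$ is a Banach function lattice. It is a Banach function space if
$b$ is bounded, and $X=L^\infty$ if $b$ only takes the values $0$ and $1$.

Being countable, $\P$ contains no nonconstant curves. Therefore
\[
   \NX=X\qquad\text{and}\qquad \CX(E)=\sup_Eb\quad\text{for }E\ne\varnothing.
\]
Since $I$ is dense, $\CXs(E)\ge1$ for $E\ne\varnothing$, with equality if
$b\le1$. Consequently, quasicontinuous functions are continuous, and (E) holds
if and only if $b$ has no zeros. We use the following six weights.

\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
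 & Weight & Holds & Fails\\ \hline
1 & $b\equiv1$ & (B) & (A), (G)\\
2 & $b(0,0)=\frac12$, and $b=1$ elsewhere & (C) & (B)\\
3 & $b(1/m,0)=1/m$ for $m\ge1$, and $b=1$ elsewhere & (D) & (C)\\
4 & $b=\chi_I$ & (G) & (E), (F)\\
5 & $b(1/m,1/n)=mn$, and $b=0$ outside $I$ & (F) & (E)\\
6 & $b(0,0)=0$, and $b=1$ elsewhere & & (A)--(G)\\ \hline
\end{tabular}
\end{center}

In rows 1--3 we have $\CXs(E)=1$ for all $E\ne\varnothing$, so the entries about
(B) and (C) are clear. The entry (D) in row~3 follows from (E). In rows 4--6,
(E) fails because $b$ has a zero.

In rows 1 and 6, sets of capacity less than $1$ are contained in $\{(0,0)\}$,
so $\chi_{\{(1,0)\}}\in X$ is not weakly quasicontinuous. Thus (G) and (A) fail.
Every property implies (E) or (G), so they all fail in row~6.

In rows 4 and 5, q.e.\ means everywhere in $I$. Each $u\in X$ is continuous on
the discrete set $I$, so (G) holds. In row~4, no continuous function equals the
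bounded function $(1/m,1/n)\mapsto(-1)^n$ on $I$, so (F) fails. In row~5, each
$u\in X$ satisfies $|u(x,y)|\le\|u\|_X\,xy$ on $I$. Its zero extension from $I$
is therefore continuous, and (F) holds.

This completes the proof of Theorem~\ref{thm-main}.

\section{The case $X=L^\infty$}\label{sect-Loo}

For completeness we now deduce Theorems~1.4 and~1.1 of \cite{BBM}. Apart from
the use of Section~\ref{sect-ex}, the arguments here are essentially those of
\cite[Section~6]{BBM}, which are already elementary.

Let $X=L^\infty$. Nonempty open sets have positive measure and thus capacity
$1$. Moreover, every set $E$ has capacity $0$ or $1$. Indeed, if $\CX(E)<1$,
choose $u\in\NX$ with $\chi_E\le u\le1$ and $a:=\|u\|_X<1$. Then
$(u-a)_+\in\NX$ vanishes a.e.\ and is positive on $E$, so $\CX(E)=0$ by (N3).

\begin{thm}\label{thm-Loo}
For $X=L^\infty$, each of \textup{(B)--(E)} is equivalent to
\begin{enumerate}
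\item[\textup{(H)}] Only the empty set has zero capacity.
\end{enumerate}
Moreover, \textup{(A)\eqv((B)} and \textup{(G))}, and
\textup{(A)\imp(F)\imp(G)}. Each of \textup{(B)\imp(A)}, \textup{(B)\imp(G)},
\textup{(G)\imp(B)} and \textup{(G)\imp(F)} is false in general, and
\textup{(A)--(H)} can fail simultaneously.
\end{thm}

\begin{proof}
Since $\CXs(E)=1$ for $E\ne\varnothing$, and $\CX$ only takes the values $0$ and
$1$, we have (E)\imp(H)\imp(B). The rest follows from Theorem~\ref{thm-main}
and rows 1, 4 and~6 of the table.
\end{proof}

\begin{thm}\label{thm-nocurves}
Let $X=L^\infty$ and $\mu(\{x_0\})=0$. Suppose that some nonnegative Borel
function $\rho\in L^\infty$ has infinite integral over every nonconstant curve.
Then $\NX=L^\infty$, the function $\chi_{\{x_0\}}$ is weakly quasicontinuous but
not quasicontinuous, and \textup{(E)} fails. If $F$ is closed, has empty interior
and $\mu(F)>0$, then $\chi_F$ is not weakly quasicontinuous. All of this applies
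to the von Koch snowflake curve with its $\frac{\log4}{\log3}$-dimensional
Hausdorff measure.
\end{thm}

\begin{proof}
For each $\eps>0$, $\eps\rho$ is an upper gradient of every function. Hence
$\|\cdot\|_\NX=\|\cdot\|_{L^\infty}$, and $\CX$ and $\mu$ have the same zero sets.
So quasicontinuity means continuity, and weak quasicontinuity means continuity
of the restriction to a set of full measure. As $x_0$ is not isolated, the claims
about $\chi_{\{x_0\}}$ follow, and (E) fails by Theorem~\ref{thm-Loo}.

Suppose that $\chi_F|_{\P\setm Z}$ is continuous and $\mu(Z)=0$. Then some ball $B$
centred in $F\setm Z$ satisfies $B\setm F\subset Z$. This is impossible, since
$B\setm F$ is open and nonempty.

The snowflake contains no nonconstant rectifiable curves and its measure has no
atoms. A set $F$ is obtained by removing sufficiently small balls around the
points of a countable dense subset.
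\end{proof}

\end{document}
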